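\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Free and clamped plates: optimal index shift]{Comparison of free and clamped plate eigenvalues with an index shift of optimal order}
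\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the eigenvalues $\mu_k$ of a free plate with the eigenvalues $\lambda_k$ of the clamped plate of the same shape. We prove that $\mu_{k+\lceil ck^{1-1/d}\rceil}\le\lambda_k$ for every $k$ and every open set of finite measure in $\R^d$, where $c>0$ depends only on the dimension and on the Poisson ratio. No regularity of the boundary is assumed, and the ball shows that the exponent cannot be improved. This is the analogue for plates of an inequality conjectured by Freitas and Gama for membranes. The proof combines a multiplier estimate of Rellich--Morawetz type with a compactness argument at the scale of the wavelength.
\end{abstract}

\maketitle

\section{Introduction}

How many Neumann eigenvalues lie below the $k$-th Dirichlet eigenvalue? For the Laplace operator on a domain of $\R^d$, with eigenvalues $\mu_k^\Delta$ and $\lambda_k^\Delta$, this question has a long history. L.~E.~Payne \cite{Pa} proved $\mu^\Delta_{k+2}\le\lambda^\Delta_k$ for convex plane domains, and H.~A.~Levine and H.~F.~Weinberger \cite{LW} obtained $\mu^\Delta_{k+d}\le\lambda^\Delta_k$ for convex domains in any dimension. Without convexity, $\mu^\Delta_{k+1}\le\lambda^\Delta_k$ is due to L.~Friedlander \cite{Fr}, with a short proof by N.~Filonov \cite{Fi}. We refer to \cite{Ro} and \cite{Fi2} for recent results in the plane and in high dimension.

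Levine and Weinberger also asked whether the shift of the index can be replaced by a larger one depending on $k$. Lower bounds which grow with $k$ when $d\ge4$, with a constant depending on the domain, follow from the work of Yu.~Safarov and N.~Filonov \cite{SF}. Guided by the two-term Weyl asymptotics, P.~Freitas and M.~Gama \cite[Conjecture 1]{FG} conjectured that a shift of order $k^{1-1/d}$ holds for all $k$, with a constant independent of the domain.

This paper is concerned with the same question for plates. Let $d\ge2$, let $\Omega\subset\R^d$ be a nonempty open set of finite measure, and fix a Poisson ratio $\sigma\in(-\frac1{d-1},1)$. The density of bending energy
\[
e(u)=(1-\sigma)|\nabla^2u|^2+\sigma|\Delta u|^2
\]
is then comparable to $|\nabla^2u|^2$. The eigenvalues of the clamped plate and of the free plate are
\[
\lambda_k(\Omega)=\inf_{\substack{V\subset H^2_0(\Omega)\\ \dim V=k}}\ \max_{u\in V\setminus\{0\}}\frac{\int_\Omega e(u)}{\int_\Omega|u|^2},
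\qquad
\mu_k(\Omega)=\inf_{\substack{V\subset H^2(\Omega)\\ \dim V=k}}\ \max_{u\in V\setminus\{0\}}\frac{\int_\Omega e(u)}{\int_\Omega|u|^2}.
\]
The second formula serves as a definition when $\Omega$ is too rough for the free plate to have discrete spectrum.

For $\sigma=0$, L.~Provenzano \cite{Pr} proved $\mu_{k+2}<\lambda_k$ and conjectured $\mu_{k+d+1}\le\lambda_k$. V.~Lotoreichik \cite{Lo} obtained $\mu_{k+d}\le\lambda_k$ on bounded Lipschitz domains, and the shift $d+1$ under symmetry assumptions. All these shifts are bounded. We prove (see Theorem \ref{main}) that
\begin{equation}\label{goal}
\mu_{k+\lceil ck^{1-1/d}\rceil}(\Omega)\le\lambda_k(\Omega),\qquad k=1,2,\dots,
\end{equation}
with a constant $c=c(d,\sigma)>0$ which is {\bf independent of $\Omega$}. The exponent $1-1/d$ is optimal (see Proposition \ref{ball}).

As in \cite{Fr,Fi}, the shift is bounded below by the number of solutions of the eigenvalue equation on which a certain quadratic form is negative. We argue by contradiction. If there are too few such solutions, the form is almost nonnegative near some outer point of the domain, and we study the limit of the domain around that point. Evanescent waves lead us to a limit which is a half-space. A beam sent into this half-space must be stopped by a distant part of the boundary, and a Rellich--Morawetz estimate shows that the form then takes a negative value.

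Section \ref{sec2} contains the reduction, the multiplier estimate and the definition of the limits. Their properties are studied in Section \ref{sec3}. Inequality \eqref{goal} and its optimality are proved in Section \ref{sec4}.

\section{Negative directions, limit profiles}\label{sec2}

We write $x=(x_1,x')$, $\jx=(1+|x|^2)^{1/2}$ and $[u]=|u|+|\nabla u|+|\nabla^2u|$. We set
\[
\cL=\Delta^2-1,\qquad G=(1-\Delta)^{-1}\ \text{on }\R^d,\qquad Q_y=y+[0,1)^d\quad(y\in\Z^d).
\]
Functions may be complex valued, and $e(u,v)$ is the sesquilinear form of $e$. Integrals and norms are taken over $\R^d$ unless otherwise stated. Recall that $\int e(u,v)=\int\Delta u\,\Delta\bar v$ for $u,v\in H^2(\R^d)$.

\subsection{Reduction to an index}
Let
\[
K(u,v)=\int_\Omega\big(e(u,v)-u\bar v\big),\qquad K(u)=K(u,u).
\]
We call \emph{solution} any $u\in H^2(\R^d)$ such that $\cL u=0$ in $\Omega$. We denote by $r(\Omega)$ the supremum of the dimensions of the spaces of solutions on which $K$ is negative definite. The first part of the next lemma is the argument of \cite{Fi}.

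\begin{lemma}\label{red}
Assume that $\lambda_k(\Omega)\le1$.\\
$(a)$ We have $\mu_{k+j}(\Omega)\le1$ for every integer $0\le j\le r(\Omega)$.\\
$(b)$ At least $k$ cubes $Q_y$ satisfy $|Q_y\cap\Omega|>1/2$.
\end{lemma}

\begin{proof}
Let $E$ be spanned by the first $k$ clamped eigenfunctions, and let $V$ be a $j$-dimensional space of solutions on which $K$ is negative definite. Solutions are $K$-orthogonal to $H^2_0(\Omega)$. Hence $E+V|_\Omega$ has dimension $k+j$ and $K\le0$ on it. This gives $(a)$.

If $(b)$ fails, some $u\in E\setminus\{0\}$, extended by zero, has mean zero on each of these cubes. On the other cubes $|\int_Qu|^2\le\frac12\int_Q|u|^2$. The Poincar\'e inequality on each cube gives $\|\nabla u\|^2\ge\frac{\pi^2}2\|u\|^2$. This contradicts $\|\nabla u\|^2\le\|u\|\|\Delta u\|\le\|u\|^2$.
\end{proof}

\subsection{A multiplier estimate}
We use the method of Rellich \cite{Re} and Morawetz \cite{Mo}.

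\begin{lemma}\label{mor}
There are $L_0\ge1$ and $C$, depending only on $d$, with the following property. If $L\ge L_0$, $u\in H^3(\R^d)$ and $\cL u=g_0-\dv g_1$ with $g_0,g_1\in L^2$, then
\[
\int\frac{L\,[u]^2}{L^2+|x|^2}\le C\int\min\Big(1,\frac{1+|x|}L\Big)\big(|g_0|+|g_1|\big)[u].
\]
\end{lemma}

\begin{proof}
Let $\omega=L/(L^2+|x|^2)$ and $X=\arctan(|x|/L)\,x/|x|$. The matrix $\nabla X$ is symmetric and $\nabla X\ge\omega\,\mathrm{Id}$. The quantities $|\nabla^2X|$, $|\nabla^3X|$, $|\nabla\omega|$ and $|\nabla^2\omega|$ are bounded by $C\omega/L$. Set $J=\int\omega[u]^2$.

The operator $Mu=X\cdot\nabla u+\frac12(\dv X)u$ is skew-symmetric. Therefore
\[
\Re\langle\cL u,Mu\rangle=\Re\langle\Delta u,(\Delta M-M\Delta)u\rangle
=2\Re\int\Delta\bar u\sum_{i,j}\partial_iX_j\,\partial_{ij}u+O(J/L).
\]
Two integrations by parts turn the right-hand side into
\[
2\int\sum_{i,j,l}\partial_iX_j\,\partial_{il}u\,\partial_{jl}\bar u+O(J/L)\ge2\int\omega|\nabla^2u|^2-CJ/L .
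\]
In the same way,
\[
\int\omega|u|^2\le\int\omega|\Delta u|^2+|\langle\cL u,\omega u\rangle|+\frac{CJ}L,
\qquad
\int\omega|\nabla u|^2\le\int\omega|u||\Delta u|+\frac{CJ}L .
\]
For large $L$ we obtain $J\le C|\langle\cL u,Mu\rangle|+C|\langle\cL u,\omega u\rangle|$. The lemma follows, because $X$, $\omega$ and their first two derivatives are bounded by $C\min(1,(1+|x|)/L)$.
\end{proof}

Any $F\in L^2$ can be written as $GF-\dv\nabla GF$, so we measure sources by
\[
\|F\|_*=\big\|\jx(|GF|+|\nabla GF|)\big\|_{L^2}.
\]
The kernel of $G$ decays exponentially, and Young's inequality gives
\begin{equation}\label{young}
\|F\|_*\le C\|\jx F\|_{L^q},\qquad q=\frac{2d}{d+1}.
\end{equation}
Moreover, by truncation and local compactness, $\|F_n\|_*\to0$ whenever $F_n\to0$ weakly in $L^2$ and $|F_n|\le F$ with $\jx F\in L^2$.

\subsection{Limit profiles}
To produce solutions, we fill the complement of $\Omega$ with a repulsive and absorbing medium. Let $P$ be the characteristic function of $\R^d\setminus\Omega$, and set
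\begin{gather*}
\cA u=\cL u+(2-i)\big(Pu-\dv(P\nabla u)\big),\\
\fb(u,v)=\int P(\nabla u\cdot\nabla\bar v+u\bar v),\qquad
\fp(u,v)=\int P\big(e(u,v)+2\nabla u\cdot\nabla\bar v+u\bar v\big).
\end{gather*}
The integrand of $\fp(u)$ is comparable to $P[u]^2$. For $u\in H^3(\R^d)$ and $v\in H^2(\R^d)$,
\begin{equation}\label{green}
K(u,v)=\langle\cA u,v\rangle-\fp(u,v)+i\,\fb(u,v),\qquad \fb(u)=-\Im\langle\cA u,u\rangle .
\end{equation}

The operator $\cA:H^3\to H^{-1}$ is invertible. Indeed, since $|\Omega|<\infty$, it is a compact perturbation of the isomorphism $(1-\Delta)(1-i-\Delta)$. It is also injective: $\cA u=0$ gives $\fb(u)=0$, then $\cL u=0$ in $\R^d$, and so $u=0$. Consequently
\[
U(f_0,f_1,h)=\cA^{-1}\big(Pf_0-\dv(Pf_1)\big)+G(Ph)
\]
defines a bounded map from $\mathcal H=L^2\times(L^2)^d\times L^2$ to the space of solutions. For a sequence of sets $\Omega_n$, all these objects carry the index $n$.

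\begin{definition}
A function $\chi:\R^d\to[0,1]$ is a \emph{limit profile} if there are open sets $\Omega_n$ of finite measure and orthogonal projections $\pi_n$ of $\mathcal H$ such that
\begin{itemize}
\item $1_{\Omega_n}\to\chi$ weakly-$*$ in $L^\infty$;
\item $K_n\circ U_n\ge0$ on $\ker\pi_n$;
\item $\pi_n\to0$ strongly.
\end{itemize}
\end{definition}

The set of limit profiles is invariant under rigid motions. By a diagonal argument it is weakly-$*$ closed. We write $K_\chi(u)=\int\chi\,(e(u)-|u|^2)$. The next proposition extends the positivity to approximate solutions.

\begin{proposition}\label{transfer}
Let $(\Omega_n,\pi_n)$ be as in the definition. Let $\psi\in H^4(\R^d)$, $f,h\in L^2$ and $\zeta_n=\psi+G(P_nh)$. Assume that, for some $a>0$ and $0\le\varrho\le a$,
\[
\limsup_n\big\|\jx[\zeta_n]\big\|_{L^2(\Omega_n)}\le a,\qquad
\limsup_n\|\cL\psi-P_nf\|_*\le\varrho .
\]
Then $\liminf_nK_n(\zeta_n)\ge-Ca^{3/2}\varrho^{1/2}$, with $C=C(d,\sigma)$.
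\end{proposition}

\begin{proof}
It is enough to consider a subsequence along which $K_n(\zeta_n)\le0$. Set $F_n=\cL\psi-P_nf$, $\varrho_n=\|F_n\|_*$ and
\[
\mathbf f=\big(f+(2-i)\psi,\ (2-i)\nabla\psi,\ h\big),\qquad \pi_n\mathbf f=(\gamma_0,\gamma_1,\gamma_2).
\]
The functions $\gamma_j$ tend to zero in $L^2$. We have $U_n(1-\pi_n)\mathbf f=\zeta_n-s_n-z_n$, where
\[
\cA_ns_n=F_n+P_n\gamma_0-\dv(P_n\gamma_1),\qquad z_n=G(P_n\gamma_2)\to0\ \text{ in }H^2 .
\]
Let $M_n=\|\jx^{-1}[s_n]\|$ and $N_n=\fp_n(s_n)^{1/2}$. The second identity in \eqref{green} gives $\fb_n(s_n)^{1/2}\le(\varrho_nM_n)^{1/2}+o(1)$. By Lemma \ref{mor} with $L=L_0$,
\begin{equation}\label{MN}
M_n^2\le C\varrho_nM_n+C\big((\varrho_nM_n)^{1/2}+o(1)\big)N_n .
\end{equation}
The first identity in \eqref{green} gives
\[
K_n(s_n)\le\varrho_nM_n+o(1)N_n-N_n^2,\qquad |K_n(s_n,z_n)|\le o(1)(1+N_n).
\]
We also have $|K_n(s_n,\zeta_n)|\le CaM_n$ for large $n$. Since $K_n(\zeta_n-s_n-z_n)\ge0$, it follows that
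\begin{equation}\label{NK}
\tfrac12N_n^2\le K_n(\zeta_n)+CaM_n+o(1).
\end{equation}
In particular $N_n^2\le CaM_n+o(1)$. Inserting this in \eqref{MN} yields $\limsup M_n\le C(a\varrho)^{1/2}$. The conclusion now follows from \eqref{NK}.
\end{proof}

\section{Properties of the limit profiles}\label{sec3}

Throughout this section we fix the two numbers
\[
A=7(d+1)(d+2),\qquad \ep=\frac1{20(4A+2d)} .
\]
For a limit profile $\chi$ and $y\in\Z^d$, we set $m(y)=\int_{Q_y}\chi$.

\subsection{Exponential decay}
We begin with an estimate in the spirit of Agmon \cite{Ag}.

\begin{lemma}\label{decay}
There are $\delta\in(0,1)$ and $C$, depending only on $d$ and $\sigma$, such that every limit profile satisfies
\[
m(y)\le Ce^{-(2-\ep)\dist(y,\cE)},\qquad\text{where }\ \cE=\{y\in\Z^d:\ m(y)\ge\delta\}.
\]
In particular, $\chi=0$ if $\cE$ is empty.
\end{lemma}

\begin{proof}
Let $\alpha=1-\ep/4$. For a fixed large $\ell$, the function $\psi_0=\exp(-\alpha\sqrt{\ell^2+|x|^2})$ satisfies $e(\psi_0)\le(1-c)\psi_0^2$ with $c>0$. For large $R$, let $\psi$ be obtained by cutting off $\psi_0$ between $|x|=R$ and $|x|=R+1$. Let $R'=R+d+1$ and $\bar m=\max_{|y|\le R'}m(y)$. Then
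\[
K_\chi(\psi)\le-c\,m(0)+CR^de^{-2\alpha R}\,\bar m .
\]
If $\bar m>0$, we apply Proposition \ref{transfer} with $f=\cL\psi$ and $h=0$. By \eqref{young}, we may take $a=C_R\bar m^{1/2}$ and $\varrho=C_R\bar m^{1/q}$. We get
\[
m(0)\le\big(CR^de^{-2\alpha R}+C'_R\,\bar m^{1/(4d)}\big)\bar m .
\]
Choose $R$ large and then $\delta$ small. Then $\bar m\le\delta$ implies $m(0)\le e^{-(2-\ep)R'}\bar m$, and the same holds around every lattice point. By induction, $m(y)\le e^{-(2-\ep)jR'}$ whenever $\dist(y,\cE)>jR'$.
\end{proof}

\subsection{Reduction to a half-space}
We say that $\chi$ is \emph{one-sided} if $\chi\ne0$ and $m(y)\to0$ as $y_1\to-\infty$, uniformly in $y'$. The proof below rests on a simple observation: $u=e^{-x_1}$ satisfies both $\cL u=0$ and $e(u)=u^2$.

\begin{proposition}\label{tohalf}
If there is a one-sided limit profile, then $1_{\{x_1>0\}}$ is a limit profile.
\end{proposition}

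\begin{proof}
Let $\chi$ be a one-sided limit profile. By Lemma \ref{decay}, after a translation we have $0\in\cE\subset\{y_1\ge0\}$ and
\begin{equation}\label{front}
m(y)\le C\min\big(1,e^{(2-\ep)y_1}\big).
\end{equation}

{\bf Step 1.} We construct wide evanescent beams. Fix a function $g$ on $\R^{d-1}$ which is comparable to $\langle x'\rangle^{-2d}$ and has compactly supported Fourier transform. One may take the convolution of $\langle x'\rangle^{-2d}$ with a nonnegative band-limited Schwartz function. For large $w$ set $g_w=g(\cdot/w)$, $T=A\log w$ and
\[
\beta=e^{-x_1}g_w,\qquad b=e^{-x_1\langle D'\rangle}g_w,\qquad \tilde b=\tfrac12x_1\langle D'\rangle^{-1}b ,
\]
where $\langle D'\rangle=(1-\Delta')^{1/2}$. Then $\Delta b=b$ and $(1-\Delta)\tilde b=b$. On the support of $\hat g_w$ we have $\langle\xi\rangle=1+O(w^{-2})$, and convolution with a Schwartz function preserves the decay of $g$. After rescaling $x'$ by $w$, this gives, for $|\gamma|\le4$,
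\begin{equation}\label{beam}
\big|\partial^\gamma b-g_w\,\partial^\gamma e^{-x_1}\big|+\big|\partial^\gamma\tilde b-g_w\,\partial^\gamma(\tfrac12x_1e^{-x_1})\big|\le Cw^{-1}e^{\ep|x_1|}\beta .
\end{equation}

Let $\varphi(x_1)$ be a fixed smooth function of $x_1+T$ such that $\varphi=0$ for $x_1\ge-T$, $\varphi'=-3/2$ for $x_1\le-T-2$, and $0\le\varphi''\le1$. Set
\[
S=\sum_{y\in\cE}\beta(y)^2\ge g(0)^2 .
\]
We claim that, for large $w$,
\begin{equation}\label{mass}
\int\chi\,e^{2\ep|x_1|-2\varphi}\beta^2\le w^{1/10}S .
\end{equation}
Indeed, $e^{2\ep|x_1|-2\varphi-2x_1}\le Ce^{4\ep T}e^{-(2-2\ep)x_1}$ and $g_w(x')\le C\langle x-y\rangle^{2d}g_w(y')$. By Lemma \ref{decay}, the integral is at most
\[
Cw^{4\ep A}\sum_{y\in\cE}g_w(y')^2e^{-(2-2\ep)y_1}.
\]
In this sum, the terms with $y_1\le d\log w$ contribute at most $w^{2\ep d}S$, and the other terms at most $C/w$. The claim follows from the choice of $\ep$.

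{\bf Step 2.} We show that $b$ can be cut off at a small cost. Let $\psi_0=e^{-\varphi}b\in H^4(\R^d)$. The function $\cL\psi_0$ vanishes for $x_1>-T$ and is bounded by $Ce^{\ep|x_1|}\beta$. Since $2-q=2/(d+1)$, estimate \eqref{front} gives
\[
\int\chi\jx^2[\psi_0]^2\le Cw^{d+1}e^{4\ep T},\qquad
\int\chi\jx^q|\cL\psi_0|^q\le Cw^{d+1}e^{-T/(d+1)}.
\]
Thus Proposition \ref{transfer} applies with $f=\cL\psi_0$, $h=0$ and
\begin{equation}\label{arho}
a=w^{d+1},\qquad\varrho=w^{-3d-6}.
\end{equation}
It yields $K_\chi(\psi_0)\ge-w^{-1}$.

On the other hand, $(e^{-\varphi-x_1})''=\kappa e^{-\varphi-x_1}$ with $\kappa=(1+\varphi')^2-\varphi''$. We have $|\kappa|\le1$ everywhere, and $\kappa=1/4$ for $x_1\le-T-2$. By \eqref{beam} and \eqref{mass},
\[
K_\chi(\psi_0)\le-\frac{15}{16}\int_{\{x_1<-T-2\}}\chi\,e^{-2\varphi}\beta^2+Cw^{-9/10}S .
\]
Comparing the two bounds, we find
\begin{equation}\label{slab}
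\int_{\{-T-3<x_1<-T-2\}}\chi\,e^{2\ep|x_1|}\beta^2\le Cw^{-4/5}S .
\end{equation}

Let $\vartheta(x_1)$ be a fixed smooth function of $x_1+T$, equal to $0$ for $x_1\le-T-3$ and to $1$ for $x_1\ge-T-2$. Set
\[
\psi=\vartheta b,\qquad\tilde\psi=\vartheta\tilde b,\qquad \cD=\partial_1^2+\sigma\Delta'-1 .
\]
By \eqref{beam}, \eqref{mass} and \eqref{slab}, the relations
\begin{equation}\label{approx}
\psi\approx\vartheta\beta,\qquad\nabla^2\psi\approx\vartheta\beta\,e_1\otimes e_1,\qquad
(1-\Delta)\tilde\psi\approx\vartheta\beta,\qquad\cD\tilde\psi\approx-\vartheta\beta
\end{equation}
hold with errors of norm at most $Cw^{-2/5}S^{1/2}$ in $L^2(\chi\,dx)$. In the same space, $\vartheta\beta$, $[\psi]$ and $[\tilde\psi]$ have norm at most $Cw^{1/20}S^{1/2}$. In particular, $K_\chi(\psi)\le Cw^{-7/20}S$.

{\bf Step 3.} We show that $\psi$ is almost in the kernel of $K_n$. Let $\zeta_n$ be real functions as in Proposition \ref{transfer}, with $a=w^{d+1}$ and $\varrho=0$. Assume also that $\limsup_n\|\zeta_n\|^2_{H^2(\Omega_n)}\le Cw^{1/10}S$. The values \eqref{arho} are admissible for $\psi$, for the same reasons as for $\psi_0$. Hence
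\[
\liminf_nK_n\big(\psi\pm w^{-1/4}\zeta_n\big)\ge-w^{-1}.
\]
Expanding the form, we get $\limsup_n|K_n(\psi,\zeta_n)|\le Cw^{-1/10}S$. In view of the first two relations in \eqref{approx},
\begin{equation}\label{kernel}
\limsup_n\Big|\int_{\Omega_n}\vartheta\beta\,\cD\zeta_n\Big|=o(S)\qquad\text{as }w\to\infty .
\end{equation}

{\bf Step 4.} We find a one-sided limit profile which depends only on $x_1$. Take
\[
\zeta_n=G\big(P_n(1-\Delta)\tilde\psi\big)=\tilde\psi-G\big(1_{\Omega_n}(1-\Delta)\tilde\psi\big).
\]
This choice is allowed in Step 3, because $G$ maps $L^2$ to $H^2$, with or without the weight $\jx$. Let $F_n=1_{\Omega_n}\vartheta\beta$. We have $-\cD G=1+(1-\sigma)\Delta'G$. By \eqref{approx}, up to an error $o(S)$, the integral in \eqref{kernel} is equal to
\[
-\|F_n\|^2-\langle F_n,\cD GF_n\rangle=-(1-\sigma)\|\nabla'F_n\|_{H^{-1}}^2 .
\]
By weak lower semicontinuity,
\begin{equation}\label{flat}
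\|\nabla'(\chi\vartheta\beta)\|^2_{H^{-1}}=o(S).
\end{equation}

We now select a good point by the cone argument of Bishop and Phelps \cite{BP}. For $j\ge1$, let
\[
\cE_j=\big\{y\in\cE:\ x_1>y_1-|x-y|/j\ \text{ for all }x\in\cE\setminus\{y\}\big\}.
\]
Given $x\in\cE$, choose $y\in\cE$ with $y_1$ minimal under the constraint $y_1\le x_1-|x-y|/j$. The triangle inequality shows that $y\in\cE_j$. Moreover $\beta(x)\le C\langle x-y\rangle^{2d}e^{-|x-y|/j}\beta(y)$. Therefore
\[
S\le C_j\sum_{y\in\cE_j}\beta(y)^2 .
\]
Let $(\phi_i)$ be a dense sequence in $C_c^\infty(\R^d)$. For $F\in H^{-1}$ we have $\sum_{y\in\Z^d}|\langle F,\phi_i(\cdot-y)\rangle|^2\le C_i\|F\|_{H^{-1}}^2$. Furthermore, $(\vartheta\beta)(x+y)/\beta(y)\to e^{-x_1}$ as $w\to\infty$, locally uniformly in $x$ and uniformly in $y\in\cE$. Taking $w$ large in \eqref{flat}, we find $y^j\in\cE_j$ such that
\[
\Big|\int\chi(x+y^j)\,e^{-x_1}\nabla'\phi_i(x)\,dx\Big|\le\frac1j,\qquad i=1,\dots,j .
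\]
Any weak-$*$ limit of $\chi(\cdot+y^j)$ is thus a limit profile independent of $x'$. It satisfies $m(0)\ge\delta$. It also satisfies \eqref{front}, by Lemma \ref{decay} and the definition of $\cE_j$. Hence it is one-sided.

{\bf Step 5.} We may now assume that $\chi=\chi(x_1)$ and apply Steps 1--3 to this profile. Here $S$ is comparable to $w^{d-1}$. Let $p=1-\chi$, which is not identically zero. Let $h\in L^2(\R)$ be real and compactly supported, with
\begin{equation}\label{orth}
\int p(t)h(t)e^{\pm it}\,dt=0 .
\end{equation}
For small $\xi\in\R^{d-1}$ put $\tau=(1-|\xi|^2)^{1/2}$. By adding to $h$ a combination of two fixed real functions with compact support, we obtain $h_\xi$, smooth in $|\xi|^2$, such that $h_0=h$ and $\int ph_\xi e^{\pm i\tau t}\,dt=0$. The equation $z_\xi''+\tau^2z_\xi=ph_\xi$ then has a compactly supported solution. Let $a_\xi$ be the exponentially decaying solution of $a_\xi''-\langle\xi\rangle^2a_\xi=z_\xi$.

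Define $\zeta$ and $f$ by their Fourier transforms in $x'$:
\[
\hat\zeta=a_\xi(x_1)\,\hat g_w(\xi),\qquad\hat f=h_\xi(x_1)\,\hat g_w(\xi).
\]
Then $\zeta\in H^4(\R^d)$ and $\cL\zeta=pf$. Consequently $\|\cL\zeta-P_nf\|_*=\|(p-P_n)f\|_*\to0$. We also have $\|\zeta\|_{H^2}^2\le Cw^{d-1}$ and $\|\jx[\zeta]\|^2\le Cw^{d+1}$. So \eqref{kernel} holds with $\zeta_n=\zeta$. We divide it by $w^{d-1}$ and let $w\to\infty$. This gives $\int\chi e^{-t}z_0\,dt=0$.

Let $Z\in W^{2,\infty}_{\rm loc}(\R)$ solve $Z''+Z=\chi e^{-t}$. We have shown that $\int Zph=0$ for every $h$ satisfying \eqref{orth}. After subtracting a combination of $\cos t$ and $\sin t$, the function $Z$ therefore vanishes on the support $\Sigma$ of the measure $p\,dt$. This closed set has no isolated point. Hence $Z'=0$ on $\Sigma$ and $Z''=0$ almost everywhere on $\Sigma$. It follows that $\chi=0$ almost everywhere on $\Sigma$, while $\chi=1$ almost everywhere outside $\Sigma$.

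A bounded component $(t_0,t_1)$ of $\R\setminus\Sigma$ would give
\[
\int_{t_0}^{t_1}e^{(i-1)t}\,dt=\int_{t_0}^{t_1}(Z''+Z)e^{it}\,dt=0,
\]
which is impossible. Since $\chi$ is one-sided, $\R\setminus\Sigma$ is a half-line $(t_0,\infty)$. A translation completes the proof.
\end{proof}

\subsection{Case of the half-space}
We now use solutions which radiate. The energy that they carry to infinity is measured by the averages $L^{-1}\int_{B_L}|u|^2$ of Agmon and H\"ormander \cite{AH}.

\begin{proposition}\label{nohalf}
The function $\chi=1_{\{x_1>0\}}$ is not a limit profile.
\end{proposition}

\begin{proof}
Assume the contrary. Since the limit is a characteristic function, $1_{\Omega_n}\to\chi$ in $L^1_{\rm loc}$. In this proof, $P$, $\cA$, $K$, $\fp$ and $\fb$ without index refer to the half-space.

{\bf Step 1.} Let $f,h\in L^2$. We write $U_n(1-\pi_n)(f,0,h)=u_n+z_n$, where $u_n$ and $z_n$ are the two terms in the definition of $U_n$. Then $z_n\to z=G(Ph)$ in $H^2$, and
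\[
\cA_nu_n=P_n(f-\gamma_0)+\dv(P_n\gamma_1)\quad\text{with }\gamma_0,\gamma_1\to0\text{ in }L^2.
\]
By \eqref{green}, the inequality $K_n(u_n+z_n)\ge0$ reads
\begin{equation}\label{pos}
\fp_n(u_n)\le\Re\langle\cA_nu_n,u_n+2z_n\rangle-2\Re(\fp_n-i\fb_n)(u_n,z_n)+K_n(z_n).
\end{equation}
Hence $\fp_n(u_n)$ is bounded, and so is $\|\jx^{-1}[u_n]\|$ by Lemma \ref{mor}. Along a subsequence, $u_n$ converges weakly in $H^2_{\rm loc}$ to a function $u$ such that
\[
\cA u=Pf,\qquad \jx^{-1}[u]\in L^2,\qquad P[u]\in L^2 .
\]

Once this subsequence has been chosen for $h=0$, the limit $u$ is the same for every $h$. Indeed, the difference $s_n$ of the two functions $u_n$ satisfies $\fb_n(s_n)\to0$ by \eqref{green}, and $\fp_n(s_n)$ is bounded. Lemma \ref{mor} then shows that $s_n\to0$ locally.

Set
\[
\Theta=\lim_{R\to\infty}\limsup_n\int_{\{|x|>R\}}P_n[u_n]^2 .
\]
We have $\limsup_n\fp_n(u_n)\ge\fp(u)+c\,\Theta$, and the right-hand side of \eqref{pos} converges. Therefore
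\begin{equation}\label{upper}
c\,\Theta\le\cK:=\Re\langle Pf,u+2z\rangle-\fp(u)-2\Re(\fp-i\fb)(u,z)+K(z).
\end{equation}
Next we apply Lemma \ref{mor} to $u_n$, let $n\to\infty$ and then $L\to\infty$. The weight on its right-hand side tends to zero locally uniformly, so that
\begin{equation}\label{lower}
\limsup_{L\to\infty}\frac1L\int_{B_L}|u|^2\le C\,\Theta .
\end{equation}
The constants in \eqref{upper} and \eqref{lower} depend only on $d$ and $\sigma$.

{\bf Step 2.} We take the unitary Fourier transform in $x'$. Fix $\eta\in(0,1/2)$ and assume that $\hat f$ vanishes for $|\xi|>\eta$. The equation $\cA u=Pf$ becomes an ordinary differential equation $\cA_\xi\hat u=P\hat f$ in $x_1$. For $|\xi|<\eta$, it determines $\hat u$ from its values on $x_1<0$, which are square integrable. The tempered distribution $(\Delta+1)u$ belongs to $H^1(\R^d)$, because its image under $\Delta-1$ belongs to $H^{-1}$. This excludes the growing exponential. Thus, for $x_1>0$ and almost every $|\xi|<\eta$,
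\[
\hat u=v+v_2(\xi)e^{-\langle\xi\rangle x_1},\qquad
v=v_0(\xi)\cos\tau x_1+v_1(\xi)\sin\tau x_1 ,
\]
where $\tau=(1-|\xi|^2)^{1/2}$ and $v_0,v_1,v_2\in L^2$. Set
\[
I=\int_{\{|\xi|<\eta\}}\big(|v_0|^2+|v_1|^2\big)\,d\xi .
\]

We choose $h$ with $\hat h=1_{(-1,0)}(x_1)H(\xi)$, where $H\in L^2$ vanishes for $|\xi|>\eta$, in such a way that $\hat u+\hat z=v$ for $x_1>0$ and $|\xi|<\eta$. By Plancherel's theorem, $\cK=\int\cK_\xi\,d\xi$. For $|\xi|>\eta$ only the term $-\fp(u)$ remains, so $\cK_\xi\le0$.

Let $|\xi|<\eta$, and let $\vartheta(x_1)$ be a smooth function equal to $1$ for $x_1\le1$ and to $0$ for $x_1\ge2$. Denote by $K_\xi$ the form $K$ at frequency $\xi$. Formula \eqref{green} at frequency $\xi$ gives
\[
\cK_\xi=\Re K_\xi(\hat u+\hat z,\vartheta\hat u+\hat z)=\Re K_\xi(v,\vartheta v).
\]
Here we have used $K_\xi(\hat z,(1-\vartheta)\hat u)=0$ and $K_\xi(v,(1-\vartheta)\hat z)=0$, which follow by integration by parts. The last expression is a quadratic form in $(v_0,v_1)$ whose coefficients are smooth in $\xi$. At $\xi=0$ we have $v''=-v$, and the form is equal to
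\[
\Re\big(v'''\bar v-v''\bar v'\big)(0)=\Re\big(v\bar v'-v'\bar v\big)(0)=0 .
\]
Hence $\cK\le C\eta I$, and \eqref{upper} gives $\Theta\le C\eta I$.

{\bf Step 3.} We prove that $I\le C\Theta$. Let $W$ be defined by
\[
\hat W=W_0(\xi)\cos\tau x_1+W_1(\xi)\sin\tau x_1,\qquad W_0,W_1\in C_c^\infty(\{|\xi|<\eta\}).
\]
As $L\to\infty$,
\begin{align*}
\frac1L\int_{\{0<x_1<L\}}u\overline W&\to\frac12\int\big(v_0\overline W_0+v_1\overline W_1\big)\,d\xi,\\
\frac1L\int_{\{0<x_1<L\}}|W|^2&\to\frac12\int\big(|W_0|^2+|W_1|^2\big)\,d\xi .
\end{align*}
Since $|\nabla_\xi\tau|\le1/\sqrt3$, integration by parts in $\xi$ shows that $W$ decreases rapidly in the region $|x'|\ge|x_1|$. The first integral may therefore be restricted to $B_{2L}$. The Cauchy--Schwarz inequality and \eqref{lower} give $I\le C\Theta$, because $W_0$ and $W_1$ are arbitrary.

Together with Step 2, this yields $I\le C\eta I$ with $C=C(d,\sigma)$. We fix $\eta<1/C$ and conclude that $I=0$ for every $f$ as in Step 2.

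{\bf Step 4.} Apply this to $\hat f=x_1^j\,1_{(-1,0)}(x_1)\,1_{\{|\xi|<\eta\}}$ for $j=0,1,\dots$ We find one $\xi$, with $|\xi|<\eta$, for which each equation $\cA_\xi y=x_1^j\,1_{(-1,0)}$ has a solution $y_j$ decaying exponentially at both ends.

The equation $\cA_\xi Y=0$ has two independent solutions which decay at $-\infty$. Only one mode grows at $+\infty$. So there is a solution $Y\ne0$ which is bounded together with its derivatives. Since $\cA_\xi$ is its own transpose,
\[
\int_{-1}^0t^j\,Y(t)\,dt=\int_\R(\cA_\xi y_j)\,Y=0\qquad\text{for all }j .
\]
Hence $Y$ vanishes on $(-1,0)$, and then everywhere. This is a contradiction.
\end{proof}

\section{The index shift}\label{sec4}

\subsection{Lower bound}
We can now prove \eqref{goal}.

\begin{theorem}\label{main}
Let $d\ge2$ and $-\frac1{d-1}<\sigma<1$. There is $c=c(d,\sigma)>0$ such that
\[
\mu_{k+\lceil ck^{1-1/d}\rceil}(\Omega)\le\lambda_k(\Omega)
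\]
for every nonempty open set $\Omega\subset\R^d$ of finite measure and every $k\ge1$.
\end{theorem}

\begin{proof}
By scaling and Lemma \ref{red}$(a)$, it suffices to show that $\lambda_k(\Omega)=1$ implies $r(\Omega)\ge ck^{1-1/d}$. If this fails, there are $\Omega_n$ and $k_n$ with $\lambda_{k_n}(\Omega_n)=1$, and numbers $T_n\to\infty$, such that
\begin{equation}\label{contra}
T_n^d\,r(\Omega_n)\,k_n^{-(1-1/d)}\to0 .
\end{equation}

Let $\pi_n$ be the spectral projection on $(-\infty,0)$ of the bounded operator which represents $K_n\circ U_n$. Its rank is at most $r(\Omega_n)$, and $K_n\circ U_n\ge0$ on its kernel. Choose an orthonormal basis $(\mathbf e_j)$ of its range and set $\rho_n(x)=\sum_j|\mathbf e_j(x)|^2$. Then
\begin{equation}\label{dens}
\int\rho_n\le r(\Omega_n),\qquad
\|\pi_n\mathbf f\|^2\le\|\mathbf f\|^2\int_{\operatorname{supp}\mathbf f}\rho_n .
\end{equation}

Let $\delta$ be given by Lemma \ref{decay}, and let
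\[
D_n=\{y\in\Z^d:\ |Q_y\cap\Omega_n|\ge\delta/2\}.
\]
This set is finite, and it has at least $k_n$ points by Lemma \ref{red}$(b)$. The Loomis--Whitney inequality \cite{LoWh} states that $(\#D_n)^{d-1}$ is at most the product of the cardinalities of the projections of $D_n$ on the $d$ coordinate hyperplanes. So at least $k_n^{1-1/d}$ parallel lattice lines meet $D_n$. Each of them contains a lattice point whose distance to $D_n$ lies in $(T_n,T_n+1]$. The balls of radius $3T_n$ around these points overlap at most $CT_n^d$ times. By \eqref{contra} and \eqref{dens}, one of these points, say $y^n$, satisfies
\[
\int_{B(y^n,3T_n)}\rho_n\to0 .
\]

We translate $\Omega_n$ by a lattice vector so that the origin is a point of $D_n$ closest to $y^n$. Then $\int_{B(0,T_n)}\rho_n\to0$, and \eqref{dens} shows that $\pi_n\to0$ strongly. Along a subsequence, $1_{\Omega_n}$ converges weakly-$*$ to a limit profile $\chi$, and $y^n/|y^n|\to-\nu$ for a unit vector $\nu$.

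We have $m(0)\ge\delta/2$, so $\chi\ne0$. If $y\in\Z^d$ and $y\cdot\nu<0$, then $|y-y^n|<|y^n|$ for large $n$. Hence $y\notin D_n$ and $m(y)\le\delta/2$. It follows that $\cE\subset\{y\cdot\nu\ge0\}$. By Lemma \ref{decay}, a rotation of $\chi$ is one-sided. This contradicts Propositions \ref{tohalf} and \ref{nohalf}.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{ball}
Let $B$ be the unit ball. There is $C=C(d,\sigma)$ such that $\mu_{k+j}(B)>\lambda_k(B)$ whenever $j\ge Ck^{1-1/d}$.
\end{proposition}

\begin{proof}
Both problems split into the sectors of functions $f(|x|)Y(x/|x|)$, where $Y$ runs over an orthonormal basis of spherical harmonics. In each sector, $H^2_0(B)$ has codimension two in $H^2(B)$. So the two counting functions differ by at most two in that sector.

If $Y$ has degree $l\ge2$ and $u$ belongs to its sector, then $\partial_iu$ contains only the degrees $l\pm1$. Keeping only the angular part of the gradient, we get
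\[
\int_B|\nabla^2u|^2\ge(l-1)^2\int_B|\nabla u|^2\ge(l-1)^4\int_B|u|^2 .
\]
Test functions supported in disjoint balls give $\lambda_k(B)\le Ck^{4/d}$. Hence only the sectors with $l\le Ck^{1/d}$ contain free eigenvalues not exceeding $\lambda_k(B)$. There are at most $Ck^{1-1/d}$ such sectors.
\end{proof}

\begin{remark}
The constant in Theorem \ref{main} comes from compactness and is not explicit. Any prescribed shift, such as the shift $d+1$ of \cite{Pr}, thus holds beyond an index which is independent of the domain, but we have no numerical value for that index. The proof also relies on the operator being of fourth order, through the evanescent solution $e^{-x_1}$. It does not prove the conjecture of \cite{FG} for the Laplacian itself.
\end{remark}

\end{document}
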